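\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Retracts and automorphisms of free Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finitely generated projective Lie algebras over a principal ideal domain are free, and that automorphisms of finitely generated free Lie algebras over a regular Noetherian ring are stably tame. In particular, both statements hold for Lie rings.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems govern free Lie algebras over a field. Their subalgebras are free \cite{Shirshov,Witt}, and in finite rank their automorphisms are tame \cite{Cohn}. Both rest on the fact that a dependence between highest homogeneous parts can be removed by an elementary transformation (see also \cite{Lewin}). By applying this fact to an extremal counterexample, U.\,Umirbaev \cite{Umirbaev} found defining relations for the automorphism groups.

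Both theorems fail over $\ZZ$. The subring generated by $2x$, $y$, $[x,y]$ in the free Lie ring on $x,y$ is not free. A.\,Alimbaev, R.\,Nauryzbaev and U.\,Umirbaev \cite{ANU} constructed a wild automorphism of the free Lie ring of rank three. What remains are the Lie analogues of Serre's problem and of the stable tameness problem. Is every finitely generated projective Lie ring, that is, every finitely generated retract of a free Lie ring, free? Does every automorphism of a free Lie ring of finite rank become tame when new variables are added?

To our knowledge, neither question has been answered. E.\,Witt \cite{Witt} proved that a \emph{homogeneous} subring of a free Lie ring is free if it is an additive direct summand. V.\,Artamonov \cite{Artamonov} solved Serre's problem for \emph{metabelian} Lie algebras. For polynomial algebras in \emph{two} variables over a regular ring, stable tameness is a theorem of J.\,Berson, A.\,van den Essen and D.\,Wright \cite{BEW}.

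We answer both questions affirmatively, in every finite rank. Over a principal ideal domain, a finitely generated subalgebra of a free Lie algebra is free whenever the quotient module is torsion-free (Theorem \ref{t1} and Corollary \ref{c2}). Over an arbitrary commutative ring, an automorphism is stably tame exactly when the $K_1$-class of its Jacobian matrix is constant, and this always holds over regular Noetherian rings (Theorem \ref{t2} and Corollary \ref{c3}). Over polynomial rings with coefficients in $\ZZ$ or in a field, finitely generated projective Lie algebras are stably free (Theorem \ref{t3}).

We take an extremal counterexample and improve it by elementary transformations; an argument of similar form appears in \cite{Umirbaev}. The reduction of highest parts is not available over a ring, so we carry it out over residue fields and lift the transformations. Several devices for passing between a ring and its residue fields come from commutative algebra. The division by a prime in Theorem \ref{t1} goes back to \cite{Seshadri,Sathaye}. Lemmas \ref{l2} and \ref{l3} are Lie versions of constructions in \cite{BEW}, and the commutator in Lemma \ref{l3} is that of M.\,Smith \cite{Smith}. Theorem \ref{t3} is modelled on T.\,Asanuma's theorem on affine fibrations \cite{Asanuma}.

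Section 2 contains the identities for automorphisms that we need. The reduction process over a field is recalled in Section 3. The theorems are stated and proved in Section 4.

\section{Divided differences}

Let $R$ be a commutative ring with $1$, and let $X=(x_1,\ldots,x_n)$. We write $L_R\la X\ra$ for the free Lie $R$-algebra on $X$. It is a free $R$-module, and its enveloping algebra is the free associative algebra $R\la X\ra$. The adjoint action of $u\in R\la X\ra$ is written $c\mapsto u\cdot c$. If $Y$ is another set of variables, then the elements of $L_R\la X,Y\ra$ of degree one in $Y$ form a free left $R\la X\ra$-module with basis $Y$ (see \cite[Ch.\,II]{Bourbaki} for these facts).

An $r$-tuple $\phi$ of elements of $L_R\la X\ra$ defines a map $C^n\to C^r$ for every Lie $R$-algebra $C$. We compose tuples as maps: $(\phi\circ\psi)(X)=\phi(\psi(X))$. Automorphisms of $L_R\la X\ra$ are identified with invertible $n$-tuples. This reverses the order of products, which is immaterial here.

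By an \emph{elementary} automorphism we mean a tuple
\[
(x_1,\ldots,x_{i-1},x_i+f,x_{i+1},\ldots,x_n),
\]
where $f$ does not involve $x_i$. These tuples generate a group $E_n(R)$. An automorphism is \emph{tame} if it lies in the group generated by $E_n(R)$ and $\GL_n(R)$. We identify an automorphism with its extensions that fix finitely many new variables, and call it \emph{stably tame} if one of them is tame.

Put $E(R)=\bigcup_nE_n(R)$, and write $\phi\sim\psi$ if $\phi\in E(R)\circ\psi\circ E(R)$. Renumbering the variables does not change the $\sim$-class of an automorphism. Indeed, after a possible change of sign of an unused variable, a permutation matrix is a product of elementary integer matrices.

Let $Y=(y_1,\ldots,y_n)$, and let $\phi^{(k)}$ be the component of $\phi(X+Y)$ of degree $k$ in $Y$. For $a\in R$ define the \emph{divided difference}
\[
\phi_a(X;Y)=\sum_{k\geq1}a^{k-1}\phi^{(k)}.
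\]
Then
\begin{align}
\phi(X+aY)&=\phi(X)+a\,\phi_a(X;Y),\label{f1}\\
(\phi\circ\psi)_a(X;Y)&=\phi_a(\psi(X);\psi_a(X;Y)),\label{f2}\\
\phi_a(X;Y+tY')-\phi_a(X;Y)&=t\,\phi_{at}(X+aY;Y').\label{f3}
\end{align}
To check (\ref{f2}) and (\ref{f3}), treat $a$ and $t$ as indeterminates, multiply by $a$, and use (\ref{f1}).

We have $\phi_0(X;Y)=J\phi\cdot Y$ for a unique matrix $J\phi$ over $R\la X\ra$. This is the \emph{Jacobian matrix} of $\phi$, and its entries are the Fox derivatives. For $a=0$, formula (\ref{f2}) is the chain rule
\begin{equation}\label{f4}
J(\phi\circ\psi)=J\phi(\psi(X))\,J\psi .
\end{equation}
For an automorphism $\phi$ put
\[
\Psi_a(\phi)=(X,\phi_a(X;Y)).
\]
By (\ref{f2}), this is an automorphism of $L_R\la X,Y\ra$, and its inverse is $(X,(\phi^{-1})_a(\phi(X);Y))$.

For a ring $A$, let $\EL(A)$ be the normal subgroup of the stable linear group $\GL(A)$ generated by the elementary matrices. Thus $K_1(A)=\GL(A)/\EL(A)$.

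\begin{lm}\label{l1}
\begin{itemize}
\item[(1)] The automorphisms $\phi$ with $J\phi\in\EL(R\la X\ra)$ form a group that contains $E(R)$. For each of them $\Psi_0(\phi)\in E(R)$.
\item[(2)] If $\phi$ is stably tame, then $J\phi\in\GL(R)\,\EL(R\la X\ra)$.
\end{itemize}
\end{lm}

\begin{proof}
The conditions on $J\phi$ are not affected by adding variables, since the new variables can be sent to $0$. By (\ref{f4}), each condition defines a group. The Jacobian matrix of an elementary automorphism is a product of elementary matrices, and that of a linear automorphism is constant. Finally, a factorization of $J\phi$ into elementary matrices expresses $\Psi_0(\phi)=(X,J\phi\cdot Y)$ as a product of automorphisms $y_k\mapsto y_k+u\cdot y_l$ with $k\neq l$.
\end{proof}

\begin{lm}\label{l2}
Let $t\in R$, and let $\phi$ be an automorphism of the form $X+tH(X)$. Then $\phi\sim\Psi_{t^N}(\phi)$ for all $N\geq0$.
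\end{lm}

\begin{proof}
For $N=0$ we have
\[
\Psi_1(\phi)=(X,\phi(X+Y)-\phi(X))\sim(X,\phi(X+Y))\sim(X,\phi(Y))\sim\phi .
\]
It remains to show that $\Psi_a(\phi)\sim\Psi_{at}(\phi)$ for every $a\in R$. Add $n$ variables $Y'$, so that $\Psi_a(\phi)$ becomes
\[
\theta=(X,\ Y+tH_a(X;Y),\ Y').
\]
The tuples $\mu=(X,Y+tY',Y')$ and $\lambda=(X,Y,Y'+H_a(X;Y))$ lie in $E(R)$. Direct substitution and (\ref{f3}) give
\begin{align*}
\lambda^{-1}\circ\mu^{-1}\circ\theta\circ\lambda\circ\mu
&=(X,\ Y,\ Y'+H_a(X;Y+tY')-H_a(X;Y))\\
&=(X,\ Y,\ \phi_{at}(X+aY;Y')).
\end{align*}
Conjugation by $(X+aY,Y,Y')\in E(R)$ turns this into $(X,Y,\phi_{at}(X;Y'))$, which is $\Psi_{at}(\phi)$ with the variables renumbered.
\end{proof}

If $t\in R$ is not a zero divisor, we regard $R$ as a subring of $R_t=R[t^{-1}]$. We shall use the following observation twice: if $p\in R_t[Z]$ and $p(0)\in R$, then $p(t^N)\in R$ for all large $N$.

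\begin{lm}\label{l3}
Suppose that $t\in R$ is not a zero divisor and that an automorphism $\phi$ of $L_R\la X\ra$ lies in $E(R_t)$. Then $\Psi_{t^N}(\phi)\sim\Psi_0(\phi)$ for all large $N$.
\end{lm}

\begin{proof}
After adding variables, write $\phi=\varepsilon_r\circ\cdots\circ\varepsilon_1$, where the $\varepsilon_j$ are elementary over $R_t$. Let $Z$ be a commuting indeterminate. By (\ref{f2}),
\[
\Psi_Z(\phi)=\eta_r\circ\cdots\circ\eta_1,\qquad
\eta_j=\bigl(X,\ (\varepsilon_j)_Z(\varepsilon_{j-1}\circ\cdots\circ\varepsilon_1(X);Y)\bigr).
\]
The tuple $\eta_j$ adds to a single variable $y_i$ an element that does not involve $y_i$. Hence $\eta_j=\zeta_j\circ\lambda_j$, where $\lambda_j=\eta_j|_{Z=0}$ is linear in $Y$, and $\zeta_j$ adds to $y_i$ an element $Zg(X,Y)$. Here $g$ has coefficients in $R_t[Z]$ and does not involve $y_i$. Moving all $\lambda_j$ to the right, we get
\[
\Psi_Z(\phi)=\omega_r\circ\cdots\circ\omega_1\circ\Psi_0(\phi),\qquad
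\omega_j=\gamma_j\circ\zeta_j\circ\gamma_j^{-1},
\]
where $\gamma_j=\lambda_r\circ\cdots\circ\lambda_{j+1}$. It is enough to prove that each $\omega_j$ lies in $E(R)$ when $Z=t^N$ and $N$ is large.

We have $\gamma_j=(X,B\cdot Y)$ for an invertible matrix $B$ over $R_t\la X\ra$ that does not depend on $Z$. Write the $i$th column of $B$ as $t^{-b}u$, where $u$ is a column over $R\la X\ra$, and put $h(X,Y)=t^{-b}Zg(X,B^{-1}\cdot Y)$. Then
\[
\omega_j=(X,\ Y+u\cdot h).
\]
Let $w$ be a new variable. Since $g$ does not involve $y_i$, we have $h(X,Y+u\cdot w)=h(X,Y)$. Therefore
\[
\omega_j=\alpha\circ\beta\circ\alpha^{-1}\circ\beta^{-1},\quad\text{where}\quad
\alpha=(X,Y+u\cdot w,w),\quad \beta=(X,Y,w+h).
\]
Clearly $\alpha\in E(R)$. For $Z=t^N$ with $N$ large the coefficients of $h$ lie in $R$, so $\beta\in E(R)$ as well.
\end{proof}

\section{Reductions of tuples}

In this section $L$ is a free Lie algebra over a field $k$, with a fixed basis (set of free generators) of any cardinality. For $0\neq f\in L$, let $\deg f$ be its degree and $\overline f$ its highest homogeneous part. Put $\deg0=0$. Elements of $L$ are \emph{free} if they form a basis of the subalgebra that they generate. The next lemma is classical \cite{Shirshov,Lewin}; it appears as Lemmas 3 and 4 in \cite{Umirbaev}.

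\begin{lm}\label{l4}
Let $f_1,\ldots,f_r$ be nonzero elements of $L$, listed in order of nondecreasing degree.
\begin{itemize}
\item[(1)] If $\overline{f_1},\ldots,\overline{f_r}$ are not free, then some $\overline{f_i}$ lies in the subalgebra generated by $\overline{f_1},\ldots,\overline{f_{i-1}}$.
\item[(2)] If $\overline{f_1},\ldots,\overline{f_r}$ are free, then so are $f_1,\ldots,f_r$. In this case the highest part of every nonzero element of the subalgebra generated by the $f_i$ lies in the subalgebra generated by the $\overline{f_i}$.
\end{itemize}
\end{lm}

An \emph{elementary transformation} of a tuple adds to one entry a Lie polynomial in the other entries.

\begin{lm}\label{l5}
Let $(f_1,\ldots,f_r)$ be a tuple in $L$ whose first $m\geq0$ entries are distinct members of the basis. Elementary transformations that do not change these $m$ entries bring it to a tuple whose nonzero entries have free highest parts.
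\end{lm}

\begin{proof}
Among the tuples that can be reached, choose one with the least sum of degrees. List its nonzero entries by degree, starting with $f_1,\ldots,f_m$. If their highest parts are not free, then Lemma \ref{l4} gives $\overline{f_i}=g(\overline{f_1},\ldots,\overline{f_{i-1}})$, and necessarily $i>m$. We may take $g$ homogeneous of weight $\deg f_i$, where its $j$th argument has weight $\deg f_j$. Replacing $f_i$ by $f_i-g(f_1,\ldots,f_{i-1})$ lowers the sum of degrees, a contradiction.
\end{proof}

We also need Cohn's theorem \cite{Cohn} in the following form.

\begin{co}\label{c1}
An automorphism $\phi$ of $L_k\la x_1,\ldots,x_n\ra$ whose linear part is the identity lies in $E_n(k)$.
\end{co}

\begin{proof}
By Lemma \ref{l5}, the entries of $\varepsilon\circ\phi$ have free highest parts for some $\varepsilon\in E_n(k)$. By Lemma \ref{l4}, these $n$ highest parts generate all $x_j$, so they have degree one. Thus $\varepsilon\circ\phi$ is linear. It equals the linear part of $\varepsilon$, which lies in $E_n(k)$.
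\end{proof}

\section{The main results}

For an $R$-module $M$, let $L_R(M)$ denote the free Lie algebra on the module $M$.

\begin{theor}\label{t1}
Let $R$ be a Dedekind domain with field of fractions $K$. Let $P$ be a finitely generated Lie $R$-algebra that is torsion-free as an $R$-module, and let $u_1,\ldots,u_m\in P$, where $m\geq0$. Suppose that, for $k=K$ and for every residue field $k=R/\fp$, the algebra $P\otimes_Rk$ embeds in a free Lie $k$-algebra so that $u_1,\ldots,u_m$ go to distinct members of a basis. Then $P=L_R(M)$ for a finitely generated projective submodule
\[
M=Ru_1\oplus\cdots\oplus Ru_m\oplus M'\subseteq P.
\]
In particular, if $R$ is a principal ideal domain, then $P$ is free and has a basis containing $u_1,\ldots,u_m$.
\end{theor}

\begin{proof}
Regard $P$ as a subset of $P_K=P\otimes_RK$. A \emph{frame} consists of a basis $x_1,\ldots,x_n$ of the Lie algebra $P_K$ and nonzero fractional ideals $\fa_1,\ldots,\fa_n$ with $\fa_ix_i\subseteq P$, such that $x_i=u_i$ and $\fa_i=R$ for $i\leq m$. Frames exist: apply Lemmas \ref{l5} and \ref{l4} to a generating tuple of $P_K$ that starts with $u_1,\ldots,u_m$, and clear denominators.

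Given a frame, put $M=\bigoplus_i\fa_ix_i$, and let $Q$ be the subalgebra of $P$ generated by $M$. For each maximal ideal $\fp$, the localization $Q_\fp$ is a free Lie $R_\fp$-algebra on suitable multiples of the $x_i$. Hence $Q=L_R(M)$.

Call the image of $Q$ in $V=P_K/[P_K,P_K]$ the \emph{linear part} of the frame. It coincides with the image of $M$. It is contained in the image of $P$, which is a finitely generated $R$-module. We can therefore choose a frame with maximal linear part. We show that for this frame $Q_\fp=P_\fp$ for every nonzero prime $\fp$, and hence $Q=P$.

Fix $\fp$. For $i>m$ choose $c_i\in\fa_i\setminus\fp\fa_i$, and replace $x_i,\fa_i$ by $c_ix_i,c_i^{-1}\fa_i$. This does not change $M$, and now
\begin{equation}\label{f5}
R\subseteq\fa_i,\qquad \fa_i^{-1}+\fp=R\qquad(1\leq i\leq n).
\end{equation}
In particular $x_i\in P$. Let $\tilde x_i$ be its image in $P/\fp P$.

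Consider an elementary transformation that adds $\tilde f(\tilde x_j:j\neq i)$ to $\tilde x_i$, where $i>m$. By (\ref{f5}), the Lie polynomial $\tilde f$ has a lift $f$ with coefficients in $\fa_i^{-1}$. Then $\fa_if(x_j:j\neq i)$ lies in the subalgebra generated by the modules $\fa_jx_j$, $j\neq i$. So adding $f(x_j:j\neq i)$ to $x_i$ gives a frame with the same ideals, the same algebra $Q$, and hence the same linear part. By Lemmas \ref{l5} and \ref{l4}, we may thus assume that the nonzero elements among the $\tilde x_i$ are free.

Suppose that $\tilde x_i=0$ for some $i$. Then $i>m$ and $\fp^{-1}x_i\subseteq P$. Replacing $\fa_i$ by $\fa_i+\fp^{-1}$ gives another frame. The new ideal is strictly larger by (\ref{f5}), and the images of $x_1,\ldots,x_n$ form a basis of $V$. So the linear part has increased, contrary to our choice.

Hence all the $\tilde x_i$ are free, which means that $Q_\fp/\fp Q_\fp\to P_\fp/\fp P_\fp$ is injective. Let $\pi$ generate $\fp R_\fp$. The module $P_\fp/Q_\fp$ is torsion. If it were nonzero, there would be $g\in P_\fp\setminus Q_\fp$ with $\pi g\in Q_\fp$, and $\pi g$ would give a nonzero element of the kernel of this map. Thus $Q_\fp=P_\fp$.
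\end{proof}

A subalgebra $P$ of a Lie algebra $L$ is \emph{isolated} if the module $L/P$ is torsion-free.

\begin{co}\label{c2}
Let $R$ be a principal ideal domain.
\begin{itemize}
\item[(1)] Every finitely generated isolated subalgebra of a free Lie $R$-algebra is free.
\item[(2)] Every finitely generated projective Lie $R$-algebra is free.
\item[(3)] A tuple in $L_R\la X\ra$ is part of a basis if and only if it is part of a basis over the field of fractions and over every residue field of $R$.
\end{itemize}
\end{co}

\begin{proof}
If $P$ is isolated in $L$, then $P\otimes_Rk$ embeds in $L\otimes_Rk$ for all the fields $k$ in question. So (1) is the case $m=0$ of Theorem \ref{t1}. A retract is a direct summand as a module, so (1) implies (2). For (3), take $P=L_R\la X\ra$.
\end{proof}

Finite generation cannot be omitted from (1). Let $L=L_\ZZ\la x,y\ra$, let $p$ be a prime, and let $S$ be the subalgebra of $L\otimes\mathbb Q$ generated by
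\[
y,\qquad [x,y],\qquad x+p[x,[x,y]].
\]
By Lemma \ref{l4}, $S$ is free of rank three. The subring $P=S\cap L$ is isolated, so $P/pP$ embeds in $L/pL$. The image contains $x$ and $y$, and therefore $P/pP$ is free of rank two. Since $P\otimes\mathbb Q=S$, the ring $P$ is not free.

We turn to automorphisms.

\begin{theor}\label{t2}
Let $R$ be any commutative ring. An automorphism $\phi$ of $L_R\la X\ra$ is stably tame if and only if the class of $J\phi$ in $K_1(R\la X\ra)$ lies in the image of $K_1(R)$.
\end{theor}

\begin{proof}
The condition is necessary by Lemma \ref{l1}. Suppose that it holds. After composing $\phi$ with a linear automorphism, we may assume that its linear part is the identity. Write $J\phi=BD$ with $B\in\GL(R)$ and $D\in\EL(R\la X\ra)$. Setting $X=0$ shows that $B\in\EL(R)$. Hence
\begin{equation}\label{f6}
J\phi\in\EL(R\la X\ra).
\end{equation}

We claim that $\phi\in E(R)$. Suppose not. The tuples $\phi$, $\phi^{-1}$ and a factorization of $J\phi$ into elementary matrices involve finitely many elements of $R$, so we may assume that $R$ is Noetherian. Choose an ideal $I$ maximal among those for which the reduction of $\phi$ does not lie in $E(R/I)$, and replace $R$ by $R/I$. Condition (\ref{f6}) is preserved.

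Let $0\neq t\in R$. The reduction of $\phi$ modulo $t$ now lies in $E(R/tR)$. Lifting its elementary factors, we find $\tau\in E(R)$ such that $\phi'=\tau^{-1}\circ\phi$ is the identity modulo $t$. By Lemmas \ref{l1} and \ref{l2},
\begin{equation}\label{f7}
\Psi_0(\phi')\in E(R),\qquad \Psi_{t^N}(\phi')\notin E(R)\quad\text{for all }N.
\end{equation}
In particular, $t$ is not nilpotent.

Thus $R$ is reduced, and its total ring of fractions $S$ is a finite product of fields. Applying Corollary \ref{c1} to each factor gives $\phi\in E(S)$. Consequently $\phi\in E(R_t)$ for some $t$ that is not a zero divisor. For this $t$ we also have $\phi'\in E(R_t)$, and Lemma \ref{l3} contradicts (\ref{f7}).
\end{proof}

The condition in Theorem \ref{t2} can fail. Let $R=k[\epsilon]/(\epsilon^2)$, where $k$ is a field, and let $\phi=(x+\epsilon[y,x],y)$. The image of $J\phi$ over $R[x,y]$ has determinant $1+\epsilon y\notin R$, so $\phi$ is not stably tame.

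For regular rings there is no obstruction. A theorem of S.\,Gersten \cite{Gersten} states that, if $R$ is regular and Noetherian, the inclusion $R\to R\la X\ra$ induces isomorphisms
\begin{equation}\label{f8}
K_i(R)\cong K_i(R\la X\ra),\qquad i=0,1.
\end{equation}

\begin{co}\label{c3}
Every automorphism of a finitely generated free Lie algebra over a regular Noetherian commutative ring is stably tame. In particular, this holds over $\ZZ$.
\end{co}

Finally we consider projective algebras over rings of higher dimension. Call a Lie algebra $P$ \emph{stably free} if its free product with some free Lie algebra of finite rank is free.

\begin{theor}\label{t3}
Let $R$ be a regular Noetherian commutative ring, and let $P$ be a finitely generated projective Lie $R$-algebra. Then $P$ is stably free if and only if $P/[P,P]$ is a stably free $R$-module. In particular, $P$ is always stably free if $R$ is a polynomial ring in finitely many variables over $\ZZ$ or over a field.
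\end{theor}

\noindent{\bf Beginning of the proof.}
Necessity is clear, and the last assertion follows from the first because $K_0(R)=\ZZ$ for these rings.

Represent $P$ as the image of an idempotent endomorphism $e$ of $L_R\la X\ra$, where $X$ has $m$ elements. Call idempotent tuples $e,e'$ \emph{equivalent} if $\beta\circ\alpha=e$ and $\alpha\circ\beta=e'$ for some tuples $\alpha,\beta$. This says exactly that the images of the two endomorphisms are isomorphic. Call $e$ \emph{trivial} if it is equivalent to an identity tuple, and \emph{stably trivial} if it becomes trivial after fixed variables are added. These conditions mean that $P$ is free and stably free, respectively.

Let $C$ be a Lie $R$-algebra, and let $\xi\in C^m$ satisfy $e(\xi)=\xi$. By (\ref{f2}), the map $e_a(\xi;\,\cdot\,)$ is idempotent. Denote its fixed set by
\[
F_a(\xi)=\{y\in C^m: e_a(\xi;y)=y\}.
\]
In particular, $D=Je(e(X))$ is an idempotent matrix over $R\la X\ra$. By (\ref{f8}), its class in $K_0$ equals that of $D(0)$, the matrix of the linear part of $e$. If $P/[P,P]$ is stably free, it follows that
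\begin{equation}\label{f9}
D\oplus I_r=BA,\qquad AB=I_s
\end{equation}
for some $r,s$ and some matrices $A,B$ over $R\la X\ra$. We show that (\ref{f9}) makes $e$ stably trivial over every Noetherian ring. The main step is the next lemma.

\begin{lm}\label{l6}
Suppose that (\ref{f9}) holds, that $t\in R$ is not a zero divisor, and that $e$ is trivial over $R_t$ and over $R/t^NR$ for all $N$. Then $e$ is stably trivial over $R$.
\end{lm}

\begin{proof}
Throughout, $C$ ranges over Lie $R_t$-algebras. Choose tuples $\theta,\theta'$ over $R_t$ with $\theta\circ\theta'=\id$ and $\theta'\circ\theta=e$, and let $n$ be the length of $\theta$. By (\ref{f2}), if $e(\xi)=\xi$, then $\theta_a(\xi;\,\cdot\,)$ maps $F_a(\xi)$ bijectively onto $C^n$, with inverse $\theta'_a(\theta(\xi);\,\cdot\,)$. Hence the tuples
\begin{equation}\label{f10}
\theta'_0\bigl(\theta(e(X));\theta_a(e(X);Y)\bigr),\qquad
\theta'_a\bigl(\theta(e(X));\theta_0(e(X);Y)\bigr)
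\end{equation}
give, for $X=\xi$, mutually inverse bijections between $F_a(\xi)$ and $F_0(\xi)$. Their coefficients are polynomials in $a$ over $R_t$, and for $a=0$ both tuples equal $D\cdot Y$. So we can fix $a=t^N$ such that both are defined over $R$.

Since $e$ is trivial modulo $a$, there are tuples $f,g,H,H'$ over $R$ with
\[
g\circ f=\id+aH,\qquad f\circ g=e+aH'.
\]
These equalities give $e\circ f\equiv f$ modulo $a$. Replacing $f$ by $e\circ f$, we may assume that $e\circ f=f$. Let $l$ be the length of $g$, and put
\begin{align*}
S_1&=\{(p,z)\in C^m\times C^l: e(p)=p\},\\
S_2&=\{(x,y)\in C^l\times C^m: y\in F_a(f(x))\},\\
S_3&=\{(x,y)\in C^l\times C^m: y\in F_0(f(x))\}.
\end{align*}
These are the fixed sets of the following idempotent tuples over $R$:
\[
\rho_1=(e(p),z),\qquad \rho_2=(x,e_a(f(x);y)),\qquad \rho_3=(x,D(f(x))\cdot y).
\]

Since $a$ is invertible on $C$, formula (\ref{f1}) shows that the equations
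\[
p=f(x)+ay,\qquad x=g(p)-az
\]
define a bijection between $S_1$ and $S_2$. Both directions are given by tuples over $R$, because
\[
z=H(x)+g_a(f(x);y),\qquad y=-H'(p)-f_a(g(p);-z).
\]
Combining this with (\ref{f10}), we obtain tuples $\alpha,\beta$ over $R$ that induce mutually inverse bijections $S_1\to S_3$ and $S_3\to S_1$ for every $C$. Then
\[
(\beta\circ\rho_3)\circ(\alpha\circ\rho_1)=\rho_1,\qquad
(\alpha\circ\rho_1)\circ(\beta\circ\rho_3)=\rho_3
\]
over $R_t$, and hence over its subring $R$. Thus $\rho_1$ and $\rho_3$ are equivalent. By (\ref{f9}), the tuples $(x,A(f(x))\cdot y)$ and $(x,B(f(x))\cdot y)$ show that $\rho_3$ is stably trivial. Therefore so are $\rho_1$ and $e$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{t3}.}
Freeness of $P$ lifts modulo a nilpotent ideal $I$. Indeed, a lift of a basis of $P/IP$ gives a homomorphism from a free Lie algebra to $P$ that is bijective modulo $I$. It is surjective since $I$ is nilpotent. As $P$ is a projective $R$-module, the kernel $W$ is a direct summand, so $W=IW$ and $W=0$.

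Suppose that (\ref{f9}) holds and $e$ is not stably trivial. As in Theorem \ref{t2}, we may pass to a quotient ring and assume that $e$ is stably trivial over $R/tR$ for every $t\neq0$. By the preceding paragraph, $R$ is reduced.

The total ring of fractions of $R$ is then a finite product of fields. Over each of them $P$ is a subalgebra of a free Lie algebra, so it is free. Its rank is the rank of $D(0)$, which equals $s-r$ for every factor by (\ref{f9}). Hence $e$ is trivial over the total ring of fractions, and so over $R_t$ for some $t$ that is not a zero divisor.

After adding fixed variables, we may assume that $e$ is also trivial over $R/tR$, and therefore over $R/t^NR$ for all $N$. Lemma \ref{l6} shows that $e$ is stably trivial, a contradiction. \qed

\medskip

By \cite{ANU}, new variables are needed in Corollary \ref{c3} for the free Lie ring of rank three. We do not know whether they are needed over $\ZZ$ in ranks greater than three, or whether they are needed in Theorem \ref{t3} over polynomial rings of dimension at least two. Our arguments also do not cover projective Lie rings of infinite rank.

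\end{document}
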